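\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Bigl\|#1\Bigr\|}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wsum}{\sideset{}{^*}\sum}
\newcommand{\Xs}{X_{\mathrm s}}

\begin{document}
\title[Phillips' lemma for arbitrary L-projections]{Phillips' lemma for arbitrary L-projections\\ and uniqueness of L-embedded preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfitzner proved that the L-projection of an L-embedded Banach space is weak$^*$-weakly sequentially continuous. We show that every L-projection on the dual of a Banach space without complemented copies of $c_0$ is weak$^*$-sequentially continuous, and that this class of spaces is optimal. On a bidual the result holds with the best constant, and convergent sequences may be replaced by weak$^*$-compact sets not containing $\beta\N$. We also identify an L-embedded space with the completely additive functionals on its dual. It follows that all L-embedded spaces, separable or not, are unique preduals.
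\end{abstract}
\subjclass[2020]{46B20, 46B10, 46B04}
\keywords{Phillips' lemma, L-projection, L-embedded Banach space, unique predual, property (X)}
\maketitle

\noindent
If a sequence of bounded finitely additive measures on the subsets of $\N$ tends to zero setwise, then the atomic parts of these measures tend to zero in $\ell^1$. This is Phillips' lemma \cite{Phillips}. Passing to the atomic part is an L-projection from $(\ell^1)^{**}$ onto $\ell^1$, and Pfitzner \cite{Pf-Ph} extended the lemma by proving that an L-projection from $X^{**}$ onto $X$ is always weak$^*$-weakly sequentially continuous. (Definitions are collected below.) It turns out that no assumption on the range of the projection is needed, and that the underlying space need not be a bidual.

\begin{thm}\label{thm1}
Let $V$ be a Banach space.
\begin{itemize}
\item[(a)] If $V$ contains no complemented copy of $c_0$, for instance if $V$ is a dual space, then every L-projection on $V^*$ is weak$^*$-sequentially continuous. If $V$ contains such a copy, this fails for some equivalent norm on $V$.
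\item[(b)] An operator $T:V\to Z$ is unconditionally converging if and only if $PT^*:Z^*\to V^*$ is weak$^*$-continuous for every equivalent norm on $V$ and every corresponding L-projection $P$ on $V^*$.
\end{itemize}
\end{thm}

\noindent
Pfitzner's theorem is the case of (a) in which $V=X^*$ and $P$ has range $X$, since the weak$^*$ topology of $X^{**}$ induces the weak topology on $X$. On biduals we obtain exact constants and can dispense with sequences.

\begin{thm}\label{thm2}
Let $X$ be a Banach space, $P$ an L-projection on $X^{**}$ and $Q=\id-P$.
\begin{itemize}
\item[(a)] Every bounded sequence $(z_n)$ in $X^{**}$ satisfies
\[
\sup_{f,g\in B_{X^*}}\limsup_n\bigl(|(Pz_n)(f)|+|(Qz_n)(g)|\bigr)=\sup_{f\in B_{X^*}}\limsup_n|z_n(f)|.
\]
\item[(b)] Let $(z_i)$ be a bounded net with $z_i\to z$ and $Pz_i\to w$ in the weak$^*$ topology, and let $0<r<\norm{w-Pz}$. Then there are indices $i_k$ and an operator $S:\ell^\infty\to X^*$ with $\norm S\le1$ such that $z_{i_k}(Sa)=ra_k$ for all $a\in\ell^\infty$ and $k\in\N$.
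\item[(c)] $P$ is weak$^*$-continuous on every weak$^*$-compact set that contains no homeomorphic copy of $\beta\N$. If $Z$ does not contain $\ell^\infty$, then $PT^*$ is weak$^*$-continuous for every operator $T:X^*\to Z$.
\end{itemize}
\end{thm}

\noindent
In the classical lemma the range of the projection has a description which does not involve the norm: it consists of the completely additive measures. The same is true in general.

\begin{thm}\label{thm3}
Let $X$ be L-embedded or, more generally, isomorphic to a subspace of an L-embedded space.
\begin{itemize}
\item[(a)] An element of $X^{**}$ belongs to $X$ if and only if it is completely additive.
\item[(b)] $X$ is the strongly unique predual of $X^*$.
\item[(c)] $X$ has property (X) if and only if it contains no copy of $\ell^1(\Gamma)$ for a set $\Gamma$ of measurable size.
\end{itemize}
\end{thm}

\noindent
The proofs of the three theorems follow the lemmas, and some remarks on sharpness close the note.\smallskip

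Before \cite{Pf-Ph}, sequential continuity was known for preduals of von Neumann algebras \cite{Ake} and for duals of M-embedded spaces; see the references in \cite{Pf-Ph}. For $T=\id$, Theorem~\ref{thm1}(b) gives back the known fact that M-ideals in spaces without $c_0$ are M-summands \cite[Ch.~II]{HWW}. Theorem~\ref{thm2}(b) contains property (V$^*$) of L-embedded spaces \cite{Pf-V}, and Theorem~\ref{thm2}(a) contains the quantitative weak sequential completeness proved by Kalenda, Pfitzner and Spurn\'y \cite{KPS}; see Remark~1. For $X=\ell^1$ it is related to Bendov\'a's quantitative Grothendieck property of $\ell^\infty$ \cite{Ben}.

Whether L-embedded spaces are unique preduals and have property (X) was asked in \cite[Problem, p.~123]{HWW}. Pfitzner \cite{Pf-X} answered both questions for separable spaces, and as far as we know the general case has remained open (the recent list of examples in \cite{ACV} has only the separable case). The ``if'' part of Theorem~\ref{thm3}(c) is the conjecture made in \cite[Remark~3]{Pf-X}. The restriction on $\Gamma$ goes back to Edgar \cite{Edg}; for von Neumann algebras and for versions of (X) at higher cardinals see \cite{Neu}.\medskip

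\noindent{\em Preliminaries.}
Scalars are real or complex, and $B_V$ is the closed unit ball of $V$. A projection $P$ is an {\em L-projection} if $\norm z=\norm{Pz}+\norm{Qz}$ for all $z$, where always $Q=\id-P$. The space $X$ is {\em L-embedded} if it is the range of an L-projection on $X^{**}$; the kernel of that projection is denoted by $\Xs$.

A family $(f_i)_{i\in I}$ in $V$ is {\em wuC} if the finite sums $\sum\theta_if_i$ with $|\theta_i|\le1$ are bounded or, equivalently, if $\sum|z(f_i)|<\infty$ for all $z\in V^*$. An operator is {\em unconditionally converging} if it maps wuC-series to unconditionally convergent series. By the theorem of Bessaga and Pe\l czy\'nski, an operator without this property is an isomorphism on some copy of $c_0$ \cite[Ch.~V]{Die}.

A wuC-family in $X^*$ has a weak$^*$ sum, written $\sum^*f_i$. We call $z\in X^{**}$ {\em completely additive} if
\[
z\Bigl(\wsum_{i\in I}f_i\Bigr)=\sum_{i\in I}z(f_i)
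\]
for all wuC-families in $X^*$, and {\em countably additive} if this holds for the countable ones. {\em Property (X)} of Godefroy and Talagrand \cite{GT} means that all countably additive elements of $X^{**}$ lie in $X$. A set has {\em measurable size} if its power set carries a non-zero finite $\sigma$-additive measure vanishing on singletons. Finally, $X$ is the {\em strongly unique predual} of $X^*$ if it is the only closed subspace $Y\subset X^{**}$ for which the canonical map $X^*\to Y^*$ is a surjective isometry. In that case every Banach space whose dual is isometric to $X^*$ is isometric to $X$.

We use Rosenthal's lemma \cite[Lemma~1.1]{Ros} in the following form. Let $(\mu_\alpha)_{\alpha\in\Gamma}$ be an infinite bounded family of finitely additive measures on the subsets of a set, let $(I_\alpha)_{\alpha\in\Gamma}$ be disjoint subsets of that set, and let $\eps>0$. Then there is $N\subset\Gamma$ with $|N|=|\Gamma|$ such that $|\mu_\alpha|(\bigcup_{\beta\in N\setminus\{\alpha\}}I_\beta)<\eps$ for all $\alpha\in N$.

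Let $E$ be a subspace of $V$, not necessarily closed. A linear map $A:E\to V$ will be called a {\em $C$-splitting} if
\begin{equation}\label{split}
\norm{Ae+(\id-A)e'}\le C\max\{\norm e,\norm{e'}\}\qquad(e,e'\in E).
\end{equation}
Then $\norm A\le C$, and $\id-A$ is a $C$-splitting too.\smallskip

All proofs start from Lemma~\ref{local}, which isolates the use of local reflexivity made in \cite{Pf-X,Pf-Ph}. Lemma~\ref{hump} is an adaptation of the lemma of \cite{Pf-Ph}. It merges the two series built there into one sequence of operators, which is what gives the exact constants, and it makes no use of the range of $P$. Theorem~\ref{thm3} needs a different idea, because factors $1+\eps$ cannot be accumulated over uncountably many steps. In Lemma~\ref{trans} we remove them by starting an infinite product of splittings later and later. The same double limit then carries the construction past every cardinal.

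\begin{lem}\label{local}
Let $P$ be an L-projection on $V^*$, let $E\subset V$ and $F\subset V^*$ be finite-dimensional subspaces, and let $\eps>0$. There is a $(1+\eps)$-splitting $A:E\to V$ such that, with $B=\id-A$,
\[
z(Ae)=(Pz)(e),\qquad z(Be)=(Qz)(e)\qquad(e\in E,\ z\in F).
\]
\end{lem}
\begin{proof}
The principle of local reflexivity gives an operator $R:E+P^*E\to V$ of norm at most $1+\eps$ which is the identity on $E$ and satisfies $z(R\Phi)=\Phi(z)$ for $z\in F$ and $\Phi\in E+P^*E$. Put $A=RP^*$ on $E$, so that $B=RQ^*$. Since $P$ is an L-projection, $\norm{P^*e+Q^*e'}\le\max\{\norm e,\norm{e'}\}$, and \eqref{split} follows.
\end{proof}

\begin{lem}\label{hump}
Let $P$ be an L-projection on $V^*$ and $(z_i)$ a bounded net with $Pz_i\to w$ and $Qz_i\to w'$ in the weak$^*$ topology. Put $z=w+w'$ and $\Delta=Qw+Pw'$. Then
\begin{equation}\label{delta}
\norm\Delta=\norm{w-Pz},\qquad \norm\Delta+\norm{z-\Delta}=\norm w+\norm{w'}.
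\end{equation}
For every finite-dimensional $E\subset V$ and $\eps>0$ there are indices $i_k$ and linear maps $D_k:E\to V$ $(k\in\N)$ such that, for all $n$ and all $e,e_0,\dots,e_n\in E$,
\begin{gather}
\Norm{e_0+\sum_{k=1}^nD_k(e_k-e_0)}\le(1+\eps)\max_{0\le k\le n}\norm{e_k},\label{bound}\\
z_{i_k}(e)\to z(e),\qquad z_{i_k}(D_ke)\to\Delta(e).\label{limits}
\end{gather}
In particular, $\sum D_ke$ is wuC. If the net is a subnet of a sequence, then $(z_{i_k})$ can be chosen as a subsequence of that sequence.
\end{lem}
\begin{proof}
The identities $w-Pz=Qw-Pw'$ and $z-\Delta=Pw+Qw'$ give \eqref{delta}.

Choose $\eps_k>0$ with $\prod_{k\ge0}(1+\eps_k)\le1+\eps$, and let $F=\lin\{Pw,Qw,Pw',Qw'\}$. Along with the $D_k$ we construct linear maps $R_k,R_k':E\to V$ $(k\ge0)$ such that, for all vectors in $E$,
\begin{gather}
D_1+\dots+D_k+R_k+R_k'=\id,\label{inv1}\\
\Norm{\sum_{j=1}^kD_je_j+R_ke+R_k'e'}\le\prod_{j=0}^k(1+\eps_j)\max\{\norm{e_1},\dots,\norm{e_k},\norm e,\norm{e'}\},\label{inv2}\\
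\begin{aligned}
(Pw)(R_ke)&=0,&\quad (Qw)(R_ke)&=(Qw)(e),\\
(Qw')(R_k'e)&=0,&\quad (Pw')(R_k'e)&=(Pw')(e).
\end{aligned}\label{inv3}
\end{gather}
For $k=0$ apply Lemma~\ref{local} to $E$, $F$, $\eps_0$ and put $R_0=B$, $R_0'=A$.

Suppose that step $k$ is complete. Since $E$ is finite-dimensional, all sufficiently large $i$ satisfy
\begin{equation}\label{choice}
\norm{(z_i-z)|_E}+\norm{(Pz_i-w)\circ R_k}+\norm{(Qz_i-w')\circ R_k'}<2^{-k}.
\end{equation}
Take such an index as $i_{k+1}$. The freedom in this choice accounts for the last assertion of the lemma. Apply Lemma~\ref{local} to the sum of the ranges of $D_1,\dots,D_k,R_k,R_k'$, to $\lin(F\cup\{z_{i_{k+1}}\})$ and to $\eps_{k+1}$. With the resulting $A$ and $B$ define
\[
D_{k+1}=AR_k+BR_k',\qquad R_{k+1}=BR_k,\qquad R_{k+1}'=AR_k'.
\]
Then \eqref{inv1} and \eqref{inv3} hold for $k+1$. With $t=\sum_{j\le k}D_je_j$, the vector to be estimated in \eqref{inv2} for $k+1$ is
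\[
A(t+R_ke_{k+1}+R_k'e')+B(t+R_ke+R_k'e_{k+1}),
\]
so the estimate follows from \eqref{split}. This completes the construction.

We get \eqref{bound} from \eqref{inv1} and \eqref{inv2} with $e=e'=e_0$. Furthermore,
\[
z_{i_{k+1}}(D_{k+1}e)=(Pz_{i_{k+1}})(R_ke)+(Qz_{i_{k+1}})(R_k'e),
\]
while $w(R_ke)+w'(R_k'e)=\Delta(e)$ by \eqref{inv3}. Thus \eqref{choice} gives \eqref{limits}. Taking $e_0=0$ and $e_k=\theta_ke$ in \eqref{bound} shows that $\sum D_ke$ is wuC.
\end{proof}

\begin{cor}\label{diag}
In Lemma~\ref{hump} let $V=X^*$ and $e\in E$. There is an infinite set $N\subset\N$ such that
\[
\Bigl|z_{i_k}\Bigl(\wsum_{j\in N}a_jD_je\Bigr)-a_k\Delta(e)\Bigr|\le\eps\norm a_\infty\qquad(k\in N,\ a\in\ell^\infty(N)).
\]
\end{cor}
\begin{proof}
The functionals $a\mapsto z_{i_k}(\sum^*a_jD_je)$ on $\ell^\infty$ are represented by a bounded sequence of finitely additive measures $\mu_k$. Rosenthal's lemma gives an infinite $N$ with $|\mu_k|(N\setminus\{k\})<\eps/2$ for $k\in N$. By \eqref{limits}, after deleting finitely many elements of $N$ we also have $|\mu_k(\{k\})-\Delta(e)|<\eps/2$ for $k\in N$.
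\end{proof}

We turn to the lemmas needed for Theorem~\ref{thm3}. Let $\lambda$ be a limit ordinal. We say that a family $(g_\alpha)_{\alpha<\lambda}$ in $X^*$ has {\em bounded variation} if the vectors
\begin{equation}\label{var}
\sum_{j=1}^n\theta_j(g_{\alpha_j}-g_{\alpha_{j-1}})\qquad(n\in\N,\ \alpha_0<\dots<\alpha_n<\lambda,\ |\theta_j|\le1)
\end{equation}
form a bounded set. The same terminology is used for families indexed by an interval $[\gamma,\lambda)$.

\begin{lem}\label{chain}
A family $(g_\alpha)_{\alpha<\lambda}$ of bounded variation in $X^*$ has a weak$^*$ limit $g$, and $s(g)=\lim_\alpha s(g_\alpha)$ for every completely additive $s\in X^{**}$.
\end{lem}
\begin{proof}
The family is bounded, and for $x\in X$ the scalar function $\alpha\mapsto g_\alpha(x)$ has bounded variation. So the weak$^*$ limit $g_{\beta-}$ of $(g_\alpha)_{\alpha<\beta}$ exists for each limit ordinal $\beta\le\lambda$. For $\beta=\alpha+1$ put $g_{\beta-}=g_\alpha$. Let $d_\beta=g_\beta-g_{\beta-}$ for $0<\beta<\lambda$. Every finite sum $\sum\theta_\beta d_\beta$ with $|\theta_\beta|\le1$ is in the weak$^*$ closure of the vectors \eqref{var}, so $(d_\beta)$ is wuC. Transfinite induction on $\beta$ shows that
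\[
g_{\beta-}=g_0+\wsum_{0<\alpha<\beta}d_\alpha\qquad(0<\beta\le\lambda).
\]
Therefore $s(g_\beta)=s(g_0)+\sum_{0<\alpha\le\beta}s(d_\alpha)$ for $\beta<\lambda$. As $\beta\uparrow\lambda$, this tends to $s(g_0)+\sum_{0<\alpha<\lambda}s(d_\alpha)=s(g_{\lambda-})$.
\end{proof}

\begin{lem}\label{trans}
Let $X$ be L-embedded and let $s\in\Xs$ be completely additive. For every subspace $E\subset X^*$ and every non-empty set $\Gamma\subset X$ there is a $1$-splitting $B:E\to X^*$ such that
\[
s(Be)=s(e),\qquad (Be)(x)=0\qquad(e\in E,\ x\in\Gamma).
\]
\end{lem}
\begin{proof}
Dimension will mean algebraic dimension. We prove the assertion for $\dim E\le\kappa$ and $|\Gamma|\le\kappa$ by induction on the infinite cardinal $\kappa$. The first case $\kappa=\omega$ and the induction step are treated together.

Write $E=\lin\{e_\alpha:\alpha<\kappa\}$ and $\Gamma=\{x_\alpha:\alpha<\kappa\}$, with repetitions allowed. For $\alpha<\kappa$ put $\eps_\alpha=2^{-\alpha}$ if $\kappa=\omega$, and $\eps_\alpha=0$ if $\kappa>\omega$. The numbers
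\[
c(\gamma,\delta)=\prod_{\gamma\le\alpha<\delta}(1+\eps_\alpha)\qquad(\gamma\le\delta\le\kappa)
\]
are bounded, and $c(\gamma,\kappa)\to1$ as $\gamma\uparrow\kappa$. In both cases the following holds.
\begin{itemize}
\item[$(*)$] If $\delta<\kappa$ and $G\subset X^*$ is a subspace with $\dim G<\kappa$, then there is a $(1+\eps_\delta)$-splitting on $G$ which preserves the values of $s$ and whose range annihilates all $x_\alpha$ with $\alpha\le\delta$.
\end{itemize}
Indeed, for $\kappa=\omega$ take the map $B$ of Lemma~\ref{local} with $F=\lin\{s,x_0,\dots,x_\delta\}$, and note that $Qs=s$ and $Qx_\alpha=0$. For $\kappa>\omega$ use the induction hypothesis.\smallskip

{\em The first limit.} By recursion on $\delta<\kappa$ we define subspaces $G_\delta\subset X^*$ and linear maps $B_{\gamma,\delta}:G_\gamma\to X^*$ $(\gamma\le\delta)$ and $B_\delta:G_\delta\to X^*$. For $\gamma<\delta$ and $g\in G_\gamma$ put
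\begin{equation}\label{rec}
B_{\gamma,\delta}\,g=
\begin{cases}
B_\beta B_{\gamma,\beta}\,g&\text{if }\delta=\beta+1,\\
w^*\text{-}\lim_{\beta\uparrow\delta}B_{\gamma,\beta}\,g&\text{if $\delta$ is a limit ordinal}.
\end{cases}
\end{equation}
The existence of the limit is checked below. Next, let $G_\delta$ be the linear span of $e_\delta$ and of all $G_\gamma$ and $B_{\gamma,\delta}(G_\gamma)$ with $\gamma<\delta$, and let $B_{\delta,\delta}$ be the identity on $G_\delta$. Inductively, $\dim G_\delta$ is finite if $\kappa=\omega$ and at most $\max\{|\delta|,\omega\}$ otherwise. So $\dim G_\delta<\kappa$, and we let $B_\delta$ be a splitting on $G_\delta$ given by $(*)$. At the final stage $\delta=\kappa$ we define only the maps $B_{\gamma,\kappa}$ $(\gamma<\kappa)$, again by \eqref{rec}.

Together with the recursion we verify, for $\gamma\le\beta\le\delta\le\kappa$ with $\beta<\kappa$, that
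\begin{itemize}
\item[(i)] $B_{\beta,\delta}B_{\gamma,\beta}=B_{\gamma,\delta}$,
\item[(ii)] $B_{\gamma,\delta}$ is a $c(\gamma,\delta)$-splitting,
\item[(iii)] $s(B_{\gamma,\delta}\,g)=s(g)$ for $g\in G_\gamma$,
\item[(iv)] $(B_{\gamma,\delta}\,g)(x_\alpha)=0$ for $g\in G_\gamma$, provided that $\gamma<\delta$ and $\alpha<\delta$.
\end{itemize}
All this is trivial if $\gamma=\delta$. In passing from $\delta$ to $\delta+1$, properties (i), (iii) and (iv) follow from \eqref{rec} and the choice of $B_\delta$. Property (ii) follows from the identity
\[
B_{\gamma,\delta+1}\,g+(\id-B_{\gamma,\delta+1})g'
=B_\delta\bigl(B_{\gamma,\delta}\,g+(\id-B_{\gamma,\delta})g'\bigr)+(\id-B_\delta)g'.
\]

Now let $\delta$ be a limit ordinal, $\gamma<\delta$, and $g\in G_\gamma$ with $\norm g\le1$. Given $\gamma\le\beta_0<\dots<\beta_n<\delta$, put $g_j=B_{\gamma,\beta_j}g\in G_{\beta_j}$. We claim that, for $0\le m\le n$ and all scalars $\theta,\theta_j$ of modulus at most one,
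\begin{equation}\label{row}
\Norm{\sum_{j=1}^m\theta_j(g_{j-1}-g_j)+\theta g_m}\le c(\gamma,\beta_m).
\end{equation}
For $m=0$ this follows from (ii). For $m\ge1$ let $t=\sum_{j=1}^{m-1}\theta_j(g_{j-1}-g_j)\in G_{\beta_{m-1}}$ and $D=B_{\beta_{m-1},\beta_m}$. By (i) we have $g_m=Dg_{m-1}$, so the vector in \eqref{row} equals
\[
D(t+\theta g_{m-1})+(\id-D)(t+\theta_mg_{m-1}).
\]
By (ii) and the case $m-1$, its norm is at most $c(\beta_{m-1},\beta_m)\,c(\gamma,\beta_{m-1})=c(\gamma,\beta_m)$. This proves the claim.

Hence $(B_{\gamma,\beta}\,g)_{\gamma\le\beta<\delta}$ has bounded variation. By Lemma~\ref{chain} the limit in \eqref{rec} exists and satisfies (iii). Properties (i) and (iv) pass to weak$^*$ limits, and so does (ii) by weak$^*$ lower semicontinuity of the norm. The recursion is complete.\smallskip

{\em The second limit.} The spaces $G_\gamma$ increase and their union contains $E$. Let $e\in E\cap G_\gamma$ with $\norm e\le1$, and put $h_\beta=B_{\beta,\kappa}\,e$ for $\gamma\le\beta<\kappa$. We show that $(h_\beta)$ has bounded variation. Given $\gamma\le\beta_0<\dots<\beta_n<\kappa$ and $|\theta_j|\le1$, define
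\[
r_0=0,\qquad r_j=B_{\beta_{j-1},\beta_j}\,r_{j-1}+(\id-B_{\beta_{j-1},\beta_j})(\theta_je)\quad(1\le j\le n).
\]
Then $r_j\in G_{\beta_j}$, and $\norm{r_j}\le c(\beta_0,\beta_j)$ by (ii) and induction on $j$. By (i),
\[
B_{\beta_j,\kappa}\,r_j=B_{\beta_{j-1},\kappa}\,r_{j-1}+\theta_j(h_{\beta_j}-h_{\beta_{j-1}}).
\]
Consequently
\[
\Norm{\sum_{j=1}^n\theta_j(h_{\beta_j}-h_{\beta_{j-1}})}=\norm{B_{\beta_n,\kappa}\,r_n}\le c(\beta_0,\kappa)\le c(0,\kappa).
\]

By Lemma~\ref{chain} we may therefore define a linear map on $E$ by
\[
Be=w^*\text{-}\lim_{\beta\uparrow\kappa}B_{\beta,\kappa}\,e,
\]
and the same lemma together with (iii) gives $s(Be)=s(e)$. By (iv), $Be$ vanishes on $\Gamma$. Finally, $B$ is a $1$-splitting by (ii), because $c(\beta,\kappa)\to1$.
\end{proof}

\begin{cor}\label{sing}
If $X$ is L-embedded, then $0$ is the only completely additive element of $\Xs$.
\end{cor}
\begin{proof}
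Let $s\in\Xs$ be completely additive and $f\in X^*$. Apply Lemma~\ref{trans} with $E=\lin\{f\}$ and $\Gamma=X$. Then $Bf=0$, whence $s(f)=s(Bf)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We begin with (b). Let $T$ be unconditionally converging, a property which does not depend on the choice of an equivalent norm, and let $P$ be an L-projection on $V^*$. Let $(\zeta_i)$ be a bounded net in $Z^*$ with weak$^*$ limit $\zeta$, and put $z_i=T^*\zeta_i$, $z=T^*\zeta$. Suppose that a subnet of $(Pz_i)$ has a weak$^*$ limit $w\ne Pz$. By Lemma~\ref{hump} there are a wuC-series $\sum D_ke$ and indices $i_k$ with $\zeta_{i_k}(TD_ke)\to\Delta(e)\ne0$. This is impossible, since $\norm{TD_ke}\to0$. By compactness, $Pz_i\to Pz$. So for each $f\in V$ the functional $\zeta\mapsto(PT^*\zeta)(f)$ is weak$^*$-continuous on bounded sets, and hence weak$^*$-continuous by the Banach--Dieudonn\'e theorem.

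Conversely, let $T$ fail to be unconditionally converging. Then $T$ is an isomorphism on a subspace $W$ isomorphic to the space $c$ of convergent sequences. We use a standard renorming which turns a copy of $c_0$ into an M-ideal (cf.\ \cite[Ch.~II]{HWW}). Extend an isomorphism $W\to c$ to an operator $f\mapsto(\varphi_k(f))_k$ from $V$ to $\ell^\infty$. Let $u_k,u\in W$ correspond to the unit vectors and to the constant sequence $1$, and let $J$ be the closed span of the $u_k$. Then
\[
|f|=\max\bigl\{\sup\nolimits_k|\varphi_k(f)|,\ \operatorname{dist}(f,J)\bigr\}
\]
is an equivalent norm on $V$; we denote its dual norm by $|\cdot|$ as well. The formula $Pz=\sum_kz(u_k)\varphi_k$ defines a projection on $V^*$ with $|Pz|\le\sum_k|z(u_k)|$. Given $z\in V^*$ and $|f|\le1$, choose unimodular $\theta_k$ with $\theta_kz(u_k)=|z(u_k)|$. The vectors $f_n=f+\sum_{k\le n}(\theta_k-\varphi_k(f))u_k$ satisfy $|f_n|\le1$ and
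\[
z(f_n)\to\sum\nolimits_k|z(u_k)|+(Qz)(f).
\]
Hence $|z|\ge|Pz|+|Qz|$, and $P$ is an L-projection. By the Hahn--Banach theorem there is a bounded sequence $(\zeta_n)$ in $Z^*$ with $T^*\zeta_n=\varphi_n$ on $W$. Then $(PT^*\zeta_n)(u)=1$ for all $n$. On the other hand, any weak$^*$ cluster point $\zeta$ of $(\zeta_n)$ vanishes on all $Tu_k$, so $PT^*\zeta=0$. Thus $PT^*$ is not weak$^*$-continuous.

(a) Suppose that $V$ has no complemented copy of $c_0$; it is well known that dual spaces have none. A weak$^*$-null sequence $(z_n)$ in $V^*$ defines an operator $T:V\to c_0$, $Tf=(z_n(f))_n$. If $T$ were an isomorphism on a copy $W$ of $c_0$, then $T(W)$ would be complemented in $c_0$ by Sobczyk's theorem, and so $W$ would be complemented in $V$. Therefore $T$ is unconditionally converging. As $T^*$ maps the weak$^*$-null sequence of unit vectors of $\ell^1$ to $(z_n)$, part (b) shows that $(Pz_n)$ is weak$^*$-null.

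If $V$ has a complemented copy of $c_0$, renorm it as $V_0\oplus_\infty c$. Let $\delta_n$ and $\delta_\infty$ be the coordinate functionals and the limit functional on $c$. Then $V^*=V_0^*\oplus_1\ell^1\oplus_1\lin\{\delta_\infty\}$, and the L-projection onto the last summand maps the weak$^*$-null sequence $(\delta_\infty-\delta_n)$ to the constant sequence $\delta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(a) Let $\rho$ be the right-hand side. Taking $f=g$ shows that the left-hand side is at least $\rho$. For the reverse inequality it suffices to prove $\norm w+\norm{w'}\le\rho$ whenever $Pz_n\to w$ and $Qz_n\to w'$ along a subnet. We use the notation of Lemma~\ref{hump}. Given $\eps>0$, by \eqref{delta} there are $f,g\in B_{X^*}$ with
\[
\re\bigl((z-\Delta)(f)+\Delta(g)\bigr)>\norm w+\norm{w'}-\eps.
\]
Apply Lemma~\ref{hump} with $E=\lin\{f,g\}$, obtaining a subsequence $(z_{n_k})$, and Corollary~\ref{diag} with $e=g-f$. Put
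\[
h=f+\wsum_{j\in N}D_j(g-f).
\]
Then $\norm h\le1+\eps$, by \eqref{bound} with $e_0=f$, $e_j=g$ for $j\in N$ and $e_j=f$ otherwise. For $k\in N$, the number $z_{n_k}(h)$ is within $\eps$ of $z_{n_k}(f)+\Delta(g-f)$, and the latter tends to $(z-\Delta)(f)+\Delta(g)$. Hence $(1+\eps)\rho\ge\norm w+\norm{w'}-2\eps$. Now let $\eps\to0$.

(b) We have $Qz_i\to z-w$, so Lemma~\ref{hump} applies. By \eqref{delta} there is a unit vector $e$ such that $d=\Delta(e)$ is real and $d>r$. Choose $\eps>0$ with $r(1+\eps)\le d-\eps$, and let $N$ be given by Corollary~\ref{diag}. Define $S_0:\ell^\infty(N)\to X^*$ and $\Lambda:\ell^\infty(N)\to\ell^\infty(N)$ by
\[
S_0a=\wsum_{j\in N}a_jD_je,\qquad \Lambda a=\bigl(z_{i_k}(S_0a)\bigr)_{k\in N}.
\]
Then $\norm{S_0}\le1+\eps$ and $\norm{\Lambda-d\,\id}\le\eps$. So $\Lambda$ is invertible with $\norm{\Lambda^{-1}}\le(d-\eps)^{-1}$. After relabelling $N$, the operator $S=rS_0\Lambda^{-1}$ is as required.

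(c) If $P$ is not weak$^*$-continuous on a weak$^*$-compact set $K$, then by compactness some net in $K$ satisfies the hypothesis of (b) for some $r>0$. For each $M\subset\N$, the weak$^*$-continuous function $z\mapsto z(S1_M)$ takes the value $r$ at $z_{i_k}$ if $k\in M$ and the value $0$ if $k\notin M$. So the $z_{i_k}$ form a discrete set in which complementary subsets have disjoint closures. Its closure in $K$ is therefore homeomorphic to $\beta\N$.

If $PT^*$ is not weak$^*$-continuous, then by the Banach--Dieudonn\'e theorem it is not weak$^*$-continuous on $B_{Z^*}$. Now (b) provides $r>0$, $S$ and $\zeta_k\in B_{Z^*}$ with $\zeta_k(TSa)=ra_k$. Thus $\norm{TSa}\ge r\norm a$, and $Z$ contains $\ell^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) Elements of $X$ are completely additive by the definition of weak$^*$ sums. Let $z\in X^{**}$ be completely additive. If $X$ is L-embedded, then $Qz=z-Pz$ is completely additive, so $Qz=0$ by Corollary~\ref{sing}. In general, let $j$ be an isomorphic embedding of $X$ into an L-embedded space $X_1$. Since $j^*$ preserves wuC-families and their weak$^*$ sums, $j^{**}z$ is completely additive. Hence $j^{**}z\in X_1\cap j(X)^{\perp\perp}=j(X)$, and $z\in X$.

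(b) We use a Baire category argument of the kind introduced by Godefroy and Talagrand (see \cite{GT,God}). Let $Y\subset X^{**}$ be a closed subspace with $Y^*=X^*$ canonically and isometrically. Let $(f_i)$ be a wuC-family in $X^*$, with sum $f$ in the topology $\sigma(X^*,X)$ and sum $g$ in the topology $\sigma(X^*,Y)$. On the weak$^*$-compact ball $B_{X^{**}}$ consider
\[
\psi(z)=\sum_i\re z(f_i)=\sum_i\bigl(\re z(f_i)\bigr)^+-\sum_i\bigl(\re z(f_i)\bigr)^-.
\]
This is a difference of two bounded lower semicontinuous functions, so its points of continuity are dense. We have $\psi(z)=\re z(f)$ on $B_X$ and $\psi(z)=\re z(g)$ on $B_Y$, and both balls are dense in $B_{X^{**}}$ by Goldstine's theorem. Hence $\re z(f)=\re z(g)$ at every point of continuity of $\psi$, and $f=g$. This means that all elements of $Y$ are completely additive. By (a), $Y\subset X$. Since $Y$ is closed and separates the points of $X^*$, we conclude that $Y=X$.

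(c) If $\Gamma$ has measurable size, then $\ell^1(\Gamma)$ fails (X) \cite[Prop.~12]{Edg}, and (X) passes to isomorphic copies of subspaces by the argument in (a). This gives one implication.

Suppose that $X$ fails (X), and let $z\in X^{**}\setminus X$ be countably additive with $\norm z=1$. By (a) there is a wuC-family $(f_i)_{i\in I}$ for which
\[
\nu(M)=z\Bigl(\wsum_{i\in M}f_i\Bigr)-\sum_{i\in M}z(f_i)\qquad(M\subset I)
\]
satisfies $\nu(I)\ne0$. The weak$^*$ sums over a sequence of disjoint subsets of $I$ form a wuC-series, whose weak$^*$ sum is the sum over the union. So $\nu$ is a bounded $\sigma$-additive measure. It vanishes on singletons, and its variation shows that $I$ has measurable size. Let $\kappa$ be the least cardinal of measurable size. Then $\kappa$ is uncountable, and $\nu(M)=0$ whenever $|M|<\kappa$.

Define $R:X\to\ell^1(I)$ by $Rx=(f_i(x))_i$, and fix $0<\eta<|\nu(I)|/2$. For $|M|<\kappa$ we have
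\[
|\nu(I)|=|\nu(I\setminus M)|\le2\sup_{|\theta_i|\le1}\Norm{\wsum_{i\notin M}\theta_if_i}=2\sup_{x\in B_X}\norm{(Rx)|_{I\setminus M}}_1 .
\]
We can therefore choose $x_\alpha\in B_X$ $(\alpha<\kappa)$ recursively so that $\norm{(Rx_\alpha)|_{I_\alpha}}_1>\eta$, where
\[
I_\alpha=\operatorname{supp}Rx_\alpha\setminus\bigcup_{\beta<\alpha}\operatorname{supp}Rx_\beta .
\]
Indeed, the union on the right has cardinality at most $\max\{|\alpha|,\omega\}<\kappa$. The sets $I_\alpha$ are disjoint. Rosenthal's lemma gives $N\subset\kappa$ of cardinality $\kappa$ such that, for $\alpha\in N$, the restriction of $Rx_\alpha$ to $\bigcup_{\beta\in N\setminus\{\alpha\}}I_\beta$ has norm less than $\eta/2$. For finitely supported $(a_\alpha)_{\alpha\in N}$ it follows that
\[
\norm R\,\Norm{\sum a_\alpha x_\alpha}\ge\sum_{\beta\in N}\Norm{\sum_\alpha a_\alpha(Rx_\alpha)|_{I_\beta}}_1\ge\frac\eta2\sum|a_\alpha|.
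\]
Thus $X$ contains a copy of $\ell^1(\kappa)$.
\end{proof}

\noindent{\em Remarks.} In these remarks $X$ is L-embedded and $P$ is the L-projection onto $X$.\smallskip

1. Let $y$ be a weak$^*$ cluster point of a bounded sequence $(x_n)$ in $X$. Theorem~\ref{thm2}(a), applied to $z_n=x_n-y$, shows that $2\operatorname{dist}(y,X)=2\norm{Qy}$ is at most the diameter of the set of all weak$^*$ cluster points of $(x_n)$. This is the sharp inequality of \cite[Theorem~1]{KPS}. The bound for $r$ in Theorem~\ref{thm2}(b) cannot be raised: for a weak$^*$-convergent subnet of the unit vector basis of $X=\ell^1$ we have $\norm{w-Pz}=1$, and $r>1$ is impossible.\smallskip

2. Both exclusions in Theorem~\ref{thm2}(c) are needed for every non-reflexive $X$. Apply (b) to a bounded net in $X$ with weak$^*$ limit outside $X$. We obtain a sequence $(x_k)$ in $X$ which is equivalent to the basis of $\ell^1$ and whose weak$^*$ closure is homeomorphic to $\beta\N$. The projection $P$ is not weak$^*$-weakly continuous on this closure, since $\{x_k\}$ is not relatively weakly compact. If $Z\supset\ell^\infty$ and $Tf=(f(x_k))_k$, then $PT^*$ maps a bounded set onto $\{x_k\}$, so it is not weak$^*$-weakly continuous either.\smallskip

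3. The norm identity defining an L-projection cannot be replaced by an approximate one, even for projections onto an L-embedded space. Let $X=(\sum_n\ell^\infty_n)_{\ell^1}$. Then $X^*=(\sum_n\ell^1_n)_{\ell^\infty}$, and $\Xs$ is the annihilator of $(\sum_n\ell^1_n)_{c_0}$. For a free ultrafilter $\mathcal U$ on $\N$ and $f=(f_n)\in X^*$ put
\[
s_k(f)=\sum_{j\ge k}\lim_{n,\mathcal U}f_n(j).
\]
Then $(s_k)$ is a weak$^*$-null sequence in $\Xs$. Let $g^j\in B_{X^*}$ have the $j$-th unit vector as its $n$-th component for $n\ge j$, and $0$ for $n<j$. A weak$^*$ cluster point $\Phi\in B_{X^{***}}$ of $(g^j)$ satisfies $\Phi(s_k)=1$ for all $k$. Given a unit vector $x\in X$ and $\eps>0$, the formula $P'z=Pz+\eps\Phi(Qz)x$ defines a projection onto $X$ with
\[
\norm{P'z}+\norm{z-P'z}\le(1+2\eps)\norm z .
\]
But $P's_k=\eps x$ for all $k$, so $P'$ is not weak$^*$-weakly sequentially continuous.

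\end{document}
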